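\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bH{\mathbb H}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp restriction estimates on the Heisenberg nilmanifold]
{Sharp restriction estimates\\ on the three-dimensional Heisenberg nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bahouri and Fischer proved that the spectral projectors of the sub-Laplacian on the three-dimensional Heisenberg nilmanifold map $L^2$ to $L^4$ with norm at most $C_\epsilon\mu^{1/2+\epsilon}$. We remove the loss $\mu^\epsilon$ and find the best constant. For the eigenvalues that do not come from the base torus, we compute the norm up to an exponentially small error. For these eigenvalues we also determine the order of the $L^2\to L^p$ norm, uniformly in $2\le p\le\infty$. It depends on the prime factors of $\mu^2/2\pi$ that do not exceed $p$.
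\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{From the torus to the Heisenberg nilmanifold}
Zygmund \cite{Z} showed that every Laplace eigenfunction $f$ on $\bT^2=\bR^2/\bZ^2$ satisfies
\begin{equation}\label{zyg}
\|f\|_{L^4(\bT^2)}\le 5^{1/4}\|f\|_{L^2(\bT^2)}.
\end{equation}
A sub-elliptic version of this inequality was recently obtained by Bahouri and Fischer \cite[Theorem~1.1]{BF}. Let $\cL_M$ be the sub-Laplacian of the standard three-dimensional Heisenberg nilmanifold $M$, and let $\Pi_\mu$ be the orthogonal projector onto $\ker(\sqrt{\cL_M}-\mu)$. Their theorem reads
\begin{equation}\label{BFest}
\|\Pi_\mu\|_{2\to4}\le C_\epsilon\,\mu^{\frac12+\epsilon},\qquad \mu>0,\ \epsilon>0,
\end{equation}
where $\|\cdot\|_{2\to p}$ is the operator norm from $L^2(M)$ to $L^p(M)$. They showed that the exponent $1/2$ cannot be lowered. They left open whether the factor $\mu^\epsilon$, which comes in part from a count of divisors, is needed.

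\subsection{Setting and statement of the main results}
The manifold $M$, whose definition is recalled in Section~\ref{sec:basic}, is a circle bundle over $\bT^2$. The positive eigenvalues of $\sqrt{\cL_M}$ form two families,
\[
2\pi|\omega|\quad(\omega\in\bZ^2\setminus\{0\})
\qquad\text{and}\qquad
\mu_N:=\sqrt{2\pi N}\quad(N=1,2,\dots),
\]
which are disjoint because $\pi$ is irrational. The eigenfunctions of the first family are lifted from $\bT^2$ and obey \eqref{zyg}. Lower bounds, including \cite[Proposition~1.2]{BF}, therefore concern the second family.

Our first result is the optimal form of \eqref{BFest}. Set
\[
\vartheta:=\sum_{m\in\bZ^2}e^{-\pi|m|^2}=1.18034\ldots
\]

\begin{theorem}\label{thm:best}
For every $\mu>0$,
\[
\|\Pi_\mu\|_{2\to4}\le\Big(\frac{3\vartheta}{4\pi}\Big)^{1/4}\mu^{1/2}.
\]
Equality holds if and only if $\mu=\sqrt{2\pi}$.
\end{theorem}

The eigenspace of $\mu_N$ has two components for each odd divisor of $N$. Nevertheless, at high frequency the $L^4$ bound does not depend on the arithmetic of $N$, up to an exponentially small error.

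\begin{theorem}\label{thm:asym}
As $N\to\infty$,
\[
\|\Pi_{\mu_N}\|_{2\to4}=\Big(\frac{3}{8\pi}\Big)^{1/4}\mu_N^{1/2}\Big(1+O\big(e^{-\mu_N^2/16}\big)\Big).
\]
Moreover, for $N$ large enough, every extremiser belongs to $E_{N,0}\oplus E_{-N,0}$, the sum of the two lowest Landau levels defined in Section~\ref{sec:spec}.
\end{theorem}

The two constants are $0.7285\ldots$ and $0.5877\ldots$ respectively. The arithmetic becomes visible as the Lebesgue exponent grows, and the next theorem measures its effect. For $2\le p\le\infty$, let
\[
P_N(p):=\prod_{\substack{q\mid N,\ q\le p\\ q\ \mathrm{prime}}}\Big(1+\frac1q\Big).
\]

\begin{theorem}\label{thm:allp}
There is an absolute constant $C$ such that, for all $N\ge1$ and $2\le p\le\infty$,
\[
C^{-1}P_N(p)^{1/2}\,\mu_N^{1-\frac2p}\le\|\Pi_{\mu_N}\|_{2\to p}\le C\,P_N(p)^{1/2}\,\mu_N^{1-\frac2p}.
\]
\end{theorem}

By Mertens' theorem, $\sup_NP_N(p)\asymp\log p$. Hence there is no loss for any finite $p$, and the best constant in front of $\mu_N^{1-2/p}$ has order $\sqrt{\log p}$. For $p=\infty$ a loss does occur: the maximal order of $\|\Pi_{\mu_N}\|_{2\to\infty}$ is $\mu_N\sqrt{\log\log\mu_N}$.

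The same tools apply to spectral windows and to higher dimensions.

\begin{proposition}\label{prop:window}
Let $2\le p<\infty$. For all integers $1\le H\le N$,
\[
\big\|1_{[\mu_N,\mu_{N+H})}\big(\sqrt{\cL_M}\big)\big\|_{2\to p}\asymp_p(NH)^{\frac12-\frac1p}.
\]
\end{proposition}

\begin{proposition}\label{prop:general}
Let $M'$ be the quotient of the $(2n+1)$-dimensional Heisenberg group by any lattice. The spectral projectors $\Pi_\mu$ of the square root of its canonical sub-Laplacian satisfy
\[
\|\Pi_\mu\|_{L^2(M')\to L^p(M')}\le C_{M'}\sqrt{\log p}\;\mu^{n(1-\frac2p)},\qquad \mu>0,\ 2\le p<\infty,
\]
and the power of $\mu$ is optimal.
\end{proposition}

We do not determine the best constants for $p\ne2,4$. Nor do we study the exact order for the first family of eigenvalues when $p>4$, which is a question about $\bT^2$.

\subsection{A brief overview of earlier work and of the method}
\subsubsection{The non-compact framework}
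Spectral restriction on the Heisenberg group goes back to M\"uller \cite{Mu}. Once the central frequency is fixed, the problem becomes that of estimating the projector onto the $\ell$-th Landau level in the plane. For $\ell=0$ the best constants follow from Lieb's inequality \cite{Li}. The sharp dependence on $\ell$ was found by Koch and Ricci \cite{KR}; in particular, the fourth power of the $L^2\to L^4$ norm decays like $\ell^{-1/2}$. Casarino and Ciatti \cite{CC} combined such bounds into a discrete restriction theorem on the reduced Heisenberg group.

\subsubsection{The compact framework}
To our knowledge, \eqref{BFest} is the best previous bound for a single eigenspace of $M$. Its proof starts from an exact formula for the $L^4$ norm on one Landau level \cite[Theorem~3.3]{BF}, and this formula is our starting point as well. In \cite{BF}, a factor $\mu^\epsilon$ is lost when the formula is estimated term by term, and another when the levels are added by the triangle inequality. For the question answered by Proposition~\ref{prop:window}, posed on flat tori, see \cite{GM}.

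\subsubsection{Sketch of the proofs}
We rewrite the formula of \cite{BF} as a convex combination of non-negative numbers $W_n$. This is a form of the decomposition of a pair of particles by relative angular momentum, used by Haldane \cite{Ha} for the quantum Hall effect. Positivity carries the decay $\ell^{-1/2}$ over to $M$ when the central frequency is large compared with $\ell$. Explicit constants then come from a test function with prescribed signs, as in the method of Cohn and Elkies \cite{CE}.

The different levels are added by Young's inequality along the fibres. For $p=4$ this produces the series of $\arcsin1=\pi/2$, whose tail is small enough for the lowest level to dominate. For large $p$ it produces an exponential sum over the divisors of $N$. We estimate its moments by the argument that Lemke Oliver and Soundararajan \cite[Sections~3 and~4]{LS} applied to sums of sawtooth functions.

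\subsection{Layout and notation}
Section~\ref{sec:basic} describes the eigenspaces and their pointwise behaviour. Section~\ref{sec:proofs} contains the proofs of the main results. Appendix~\ref{app:lag} lists the facts we need on special functions, Appendix~\ref{app:num} contains the elementary numerical estimates that finish the proof of Theorem~\ref{thm:best}, and Appendix~\ref{app:gen} proves Proposition~\ref{prop:general}.

We write $e(t)=e^{2\pi it}$ and $\beta_\ell=4^{-\ell}\binom{2\ell}{\ell}$. The letter $q$ denotes a prime. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless stated otherwise. The number $\tau(N)$ of divisors of $N$ satisfies $\tau(N)\lesssim N^{1/4}$, and $\prod_{q\le p}q\le4^p$; see \cite{HW}.

\section{Notation and basic properties}\label{sec:basic}

\subsection{The nilmanifold and its sub-Laplacian}
We keep the conventions of \cite{BF}. The group $\bH_1$ is $\bR^3$ with the product $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$, and $M=\Gamma\backslash\bH_1$ with $\Gamma=\bZ^3$. Functions on $M$ are identified with left $\Gamma$-invariant functions on $\bH_1$. They are integrated against $da\,db\,dc$ over $Q\times[0,1)$, where $Q=[-\frac12,\frac12)^2$. The operator $\cL_M$ is induced by the left-invariant operator
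\[
\cL=-\partial_a^2-(\partial_b+a\partial_c)^2.
\]
We put $z=(a,b)$ and $s=c-ab/2$. We shall often use H\"older's inequality in the following form, where $K\ge1$ and $X>0$:
\begin{equation}\label{holder}
\|f\|_{p_1}\le KX^{\frac12-\frac1{p_1}}\|f\|_2\quad\Longrightarrow\quad
\|f\|_{p}\le KX^{\frac12-\frac1{p}}\|f\|_2\quad\text{for }2\le p\le p_1.
\end{equation}

\subsection{The spectral decomposition}\label{sec:spec}
For the facts in this paragraph, see \cite{DS} or \cite[Theorem~3.1 and Remark~3.2]{BF}. Fourier series in $c$ give $L^2(M)=\bigoplus_{\lambda\in\bZ}L^2_\lambda(M)$, where $L^2_\lambda(M)$ consists of the functions of \emph{central frequency} $\lambda$, that is, $f(a,b,c)=e(\lambda c)f(a,b,0)$. The modulus of such a function is a function of $z\in\bT^2$. On $L^2_0(M)=L^2(\bT^2)$, the operator $\cL_M$ is the flat Laplacian.

For $\lambda\ge1$ and $\ell\ge0$, let $h_{\ell,\lambda}(\xi)=(2\pi\lambda)^{1/4}h_\ell(\sqrt{2\pi\lambda}\,\xi)$, where $h_\ell$ is the normalised Hermite function. The \emph{Landau level} $E_{\lambda,\ell}$ is the space of the functions
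\begin{equation}\label{level}
u(a,b,c)=e(\lambda c)\sum_{k\in\bZ}\gamma_k\,e(kb)\,h_{\ell,\lambda}\Big(a+\frac k\lambda\Big),\qquad\gamma\in\ell^2(\bZ/\lambda\bZ).
\end{equation}
One has $\|u\|_2=\|\gamma\|_{\ell^2}$. We set $E_{-\lambda,\ell}=\{\bar u:u\in E_{\lambda,\ell}\}$. For $\lambda\neq0$, the space $L^2_\lambda(M)$ is the orthogonal sum of the $E_{\lambda,\ell}$, and $\cL_M=2\pi|\lambda|(2\ell+1)$ on $E_{\lambda,\ell}$. Throughout, $d$ stands for $2\ell+1$. Thus
\begin{equation}\label{eigenspace}
\ker\big(\sqrt{\cL_M}-\mu_N\big)=\bigoplus_{d=2\ell+1\,\mid\,N}\big(E_{N/d,\ell}\oplus E_{-N/d,\ell}\big),
\end{equation}
and the summands have distinct central frequencies.

\subsection{Radial eigenfunctions}
A direct computation gives
\begin{equation}\label{twisted}
\cL\big(e(\lambda s)U(z)\big)=e(\lambda s)\big(-\partial_a^2-\partial_b^2-2\pi i\lambda(a\partial_b-b\partial_a)+\pi^2\lambda^2|z|^2\big)U.
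\end{equation}
For $\lambda\ge1$ and radial $U$, the eigenvalue equation with eigenvalue $2\pi\lambda d$ reduces to Laguerre's equation. Its solutions that are smooth at the origin are the multiples of $\cL_\ell(\pi\lambda|z|^2)$, where $\cL_\ell(v)=L_\ell(v)e^{-v/2}$ is the Laguerre function. This has two consequences.

\begin{lemma}\label{lem:sup}
If $u\in E_{\lambda,\ell}$ and $N=|\lambda|d$, then $\|u\|_\infty^2\lesssim N\big(d^{-1}+N^{-1/4}\big)\|u\|_2^2$.
\end{lemma}

\begin{proof}
We may assume $\lambda\ge1$. Fix $x_0\in\bH_1$ and write $u(x_0x)=e(\lambda s)U(z)$. This function satisfies the same eigenvalue equation as $u$, and $|U|$ is a translate of $|u|$. The operator in \eqref{twisted} commutes with rotations, so the mean of $U$ over the circle $|z|=r$ is $u(x_0)\cL_\ell(\pi\lambda r^2)$. The disc $|z|<1/2$ embeds in $\bT^2$, and the Cauchy--Schwarz inequality on each circle gives
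\[
|u(x_0)|^2\,\lambda^{-1}\,\nu_\ell\big([0,\pi\lambda/4]\big)\le\|u\|_2^2,\qquad\text{where } \nu_\ell:=\cL_\ell(v)^2\,dv.
\]
We now apply \eqref{mass}. If $d\le\pi\lambda/8$, the mass above is at least $1/2$, and $|u(x_0)|^2\le2\lambda\|u\|_2^2$. Otherwise $d\gtrsim\sqrt N$ and the mass is $\gtrsim d^{-1/2}$, so that $|u(x_0)|^2\lesssim Nd^{-1/2}\|u\|_2^2\lesssim N^{3/4}\|u\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:peak}
If $\lambda\ge d^3$, there is $\psi_{\lambda,\ell}\in E_{\lambda,\ell}$ such that $\|\psi_{\lambda,\ell}\|_2^2\lesssim1/\lambda$ and
\[
\psi_{\lambda,\ell}=e(\lambda s)\,\cL_\ell(\pi\lambda|z|^2)+O(e^{-\lambda/10})\qquad\text{on }Q\times\bR.
\]
For $\ell=0$ the error is $O(e^{-\pi\lambda/8})$.
\end{lemma}

\begin{proof}
Call $\varphi$ the main term, regarded as a function on $\bH_1$, and set $\psi_{\lambda,\ell}(x)=\sum_{m\in\bZ^2}\varphi((m,0)x)$. Since $\varphi$ is invariant under the centre of $\Gamma$, this sum is $\Gamma$-invariant, and it lies in $E_{\lambda,\ell}$. For $z\in Q$ and $m\neq0$ we have $|z+m|\ge1/2$. By \eqref{lagbounds}, the terms $m\ne0$ therefore add up to $O(e^{2d-\pi\lambda/16})=O(e^{-\lambda/10})$. When $\ell=0$ they add up to $O(e^{-\pi\lambda/8})$. Finally, $\int_{\bR^2}|\varphi|^2dz=1/\lambda$.
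\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{A positivity property of the Landau levels}\label{sec:pos}
Fix $\lambda\ge1$, and let $u$ be given by \eqref{level} with $\|\gamma\|_{\ell^2}=1$. For $m\in\bZ^2$, define a unitary operator $U_m$ on $\ell^2(\bZ/\lambda\bZ)$ and a number $V(m)$ by
\[
(U_m\gamma)_k=e\Big(\frac{m_1(k+m_2/2)}{\lambda}\Big)\gamma_{k+m_2},\qquad V(m)=(\gamma,U_m\gamma).
\]
The function $|V|$ is $\lambda\bZ^2$-periodic, and
\begin{equation}\label{moyal}
|V(m)|\le V(0)=1,\qquad\sum_{m\in(\bZ/\lambda\bZ)^2}|V(m)|^2=\lambda,
\end{equation}
by the Cauchy--Schwarz inequality and by Plancherel's formula in $m_1$.

To compute the Fourier coefficients of $|u|^2$, integrate in $b$ and unfold the integral in $a$ along each residue class of $k$. By \eqref{ambiguity}, the result is
\begin{equation}\label{fourier}
\begin{aligned}
\int_{\bT^2}|u|^2e(m\cdot z)\,dz
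&=V(m)\int_\bR e(m_1\xi)\,h_{\ell,\lambda}\Big(\xi-\frac{m_2}{2\lambda}\Big)h_{\ell,\lambda}\Big(\xi+\frac{m_2}{2\lambda}\Big)d\xi\\
&=V(m)\,\cL_\ell\big(\pi|m|^2/\lambda\big).
\end{aligned}
\end{equation}
Parseval's formula then gives the identity of \cite[Theorem~3.3]{BF}, written in another basis:
\begin{equation}\label{L4}
\|u\|_4^4=\sum_{m\in\bZ^2}|V(m)|^2\,\cL_\ell\big(\pi|m|^2/\lambda\big)^2.
\end{equation}

\begin{lemma}\label{lem:pos}
The numbers
\[
W_n:=\sum_{m\in\bZ^2}|V(m)|^2\,\cL_n\big(2\pi|m|^2/\lambda\big),\qquad n\ge0,
\]
are non-negative, and $\|u\|_4^4\le\beta_\ell\sum_{n=0}^{2\ell}W_n$.
\end{lemma}

\begin{proof}
Define unitary operators on $L^2(\bR)$ by $T_mh(\xi)=e^{ix(\xi+y/2)}h(\xi+y)$, with $(x,y)=\sqrt{4\pi/\lambda}\,(m_1,-m_2)$. If $\omega=m_1'm_2-m_1m_2'$, then
\[
U_mU_{m'}=e\Big(\frac{\omega}{2\lambda}\Big)U_{m+m'},\qquad T_mT_{m'}=e\Big(-\frac\omega\lambda\Big)T_{m+m'}.
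\]
Hence $\varrho(m)=U_m\otimes U_{-m}\otimes T_m$ is a unitary representation of $\bZ^2$. Let $\zeta=\gamma\otimes\gamma\otimes h_n$. By \eqref{ambiguity} and $U_{-m}=U_m^*$, the coefficient $(\varrho(m)\zeta,\zeta)$ is the general term of the absolutely convergent series $W_n$. Consequently
\[
W_n=\lim_{R\to\infty}R^{-2}\Big\|\sum_{m\in\{1,\dots,R\}^2}\varrho(m)\zeta\Big\|^2\ge0.
\]
By \eqref{L4} and \eqref{howell}, we have $\|u\|_4^4=\sum_{k=0}^\ell\beta_k\beta_{\ell-k}W_{2k}$. Vandermonde's identity shows that $\beta_k\beta_{\ell-k}\le\beta_\ell$, and the lemma follows.
\end{proof}

\subsection{The $L^4$ norm on one Landau level}
For $\lambda\ge1$, let
\[
\kappa(\lambda,\ell):=\max\big\{\|u\|_4^4:\ u\in E_{\lambda,\ell},\ \|u\|_2=1\big\}.
\]

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item We have $\kappa(\lambda,0)\le\frac\lambda2(1-e^{-\pi\lambda/8})^{-1}$ and $\kappa(\lambda,0)=\frac\lambda2\big(1+O(e^{-\pi\lambda/8})\big)$.
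\item For each fixed $\ell$, we have $\limsup_{\lambda\to\infty}\kappa(\lambda,\ell)/\lambda\le\beta_\ell/2$.
\item For all $\lambda\ge1$ and $\ell\ge1$,
\[
\kappa(\lambda,\ell)\le\max\big(1.68\sqrt d,\ 0.88\,\beta_\ell\lambda\big).
\]
When $\ell=1$, the term $1.68\sqrt d$ may be replaced by $5/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $u\in E_{\lambda,0}$ have norm one, and identify $z$ with $a+ib$. By \eqref{level}, $|u|$ is $e^{-\pi\lambda a^2}$ times the modulus of an entire function. Since $2a^2=|z|^2+\re z^2$, we may write $|u|=e^{-\pi\lambda|z|^2/2}|\Phi(z)|$ with $\Phi$ entire. The sub-mean value inequality for $w\mapsto|\Phi(z+w)\Phi(z-w)|^2$ on circles gives
\[
|u(z)|^4\int_{|w|<1/4}e^{-2\pi\lambda|w|^2}dw\le\int_{|w|<1/4}|u(z+w)|^2|u(z-w)|^2\,dw.
\]
The integral on the left equals $(1-e^{-\pi\lambda/8})/(2\lambda)$. After integration over $z\in\bT^2$, the right-hand side becomes
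\[
\frac14\int_{\bT^2}|u(z)|^2\int_{|w|<1/2}|u(z+w)|^2\,dw\,dz\le\frac14.
\]
This proves the upper bound. For the lower bound, put $g=e^{-\pi\lambda|z|^2/2}$ and $\eps=e^{-\pi\lambda/8}$. For $p\in\{2,4\}$, Lemma~\ref{lem:peak} gives $|\psi_{\lambda,0}|^p=g^p+O(\eps g+\eps^2)$ on $Q$. Hence $\|\psi_{\lambda,0}\|_p^p=\frac2{p\lambda}(1+O(\eps))$, and $\kappa(\lambda,0)\ge\frac\lambda2(1-O(\eps))$.

\smallskip
(2) We use the notation of Section~\ref{sec:pos}. Let $t>1$ and $r=\frac{t-1}{t+1}$. By \eqref{generating},
\begin{equation}\label{Psi}
\Psi(t):=\sum_{m\in\bZ^2}|V(m)|^2e^{-\pi t|m|^2/\lambda}=\frac2{t+1}\sum_{n\ge0}r^nW_n.
\end{equation}
The sums may be interchanged and differentiated term by term, because \eqref{lagbounds} gives $\sum_m|\cL_n(2\pi|m|^2/\lambda)|\lesssim_\lambda1+n$. Since $|V|\le1$, we have $\Psi(t)\le(1+\sqrt{\lambda/t})^2$. Lemma~\ref{lem:pos} now yields
\[
\kappa(\lambda,\ell)\le\beta_\ell\,\frac{t+1}2\,r^{-2\ell}\big(1+\sqrt{\lambda/t}\big)^2,
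\]
and it remains to choose $t=\sqrt\lambda$.

\smallskip
(3) For $t\ge3$, set
\[
\rho(t)=\Big(\frac{t+1}{t-1}\Big)^{t-1}\in[4,e^2),\qquad\eta(t)=\frac{\rho(t)-1}{\rho(t)+1}\in\Big[\frac35,\tanh1\Big).
\]
Suppose that
\begin{equation}\label{admissible}
t\ge d\qquad\text{and}\qquad\pi(t+1)\eta(t)\ge\lambda,
\end{equation}
and write $\eta=\eta(t)$. We compute $\Psi(t)+(t+1)\eta\,\Psi'(t)$ from both sides of \eqref{Psi}:
\[
\sum_{m\in\bZ^2}|V(m)|^2\Big(1-\frac{\pi(t+1)\eta}{\lambda}|m|^2\Big)e^{-\pi t|m|^2/\lambda}
=\frac2{t+1}\sum_{n\ge0}r^n\Big(1-\eta+\frac{2\eta n}{t-1}\Big)W_n.
\]
On the left, the term $m=0$ equals $1$ and no other term is positive. On the right, the function $n\mapsto r^n(1-\eta+\frac{2\eta n}{t-1})$ is positive and log-concave on $[0,\infty)$. It takes the value $1-\eta$ at both $n=0$ and $n=t-1$, so it is at least $1-\eta$ in between. As $2\ell\le t-1$, Lemma~\ref{lem:pos} gives
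\begin{equation}\label{LP}
\kappa(\lambda,\ell)\le\beta_\ell\,\frac{t+1}{2(1-\eta)}=\beta_\ell\,\frac{(t+1)(1+\rho(t))}4.
\end{equation}

Assume first that $t=d$ satisfies \eqref{admissible}. For $d=3$ the bound \eqref{LP} equals $5/2$. In general $\rho(d)=(1+1/\ell)^{2\ell}\le e^2d^2/(d+1)^2$ by \cite[Part~I, Problem~170]{PS}, so that
\[
(d+1)(1+\rho(d))\le d+1+e^2\big(d-\tfrac34\big)\le(1+e^2)\big(d-\tfrac12\big).
\]
With \eqref{beta}, this gives $\kappa(\lambda,\ell)\le\frac{1+e^2}4\sqrt{2d/\pi}\le1.68\sqrt d$.

Otherwise, by continuity, some $t>d$ satisfies $\pi(t+1)\eta(t)=\lambda$. Then \eqref{LP} becomes
\[
\kappa(\lambda,\ell)\le\frac{\beta_\ell\lambda}{2\pi\eta(1-\eta)}\le\frac{\beta_\ell\lambda}{2\pi(\tanh1)(1-\tanh1)}\le0.88\,\beta_\ell\lambda.\qedhere
\]
\end{proof}

\subsection{Summation over the central frequencies}

\begin{lemma}\label{lem:sum}
Let $2\le p<\infty$, and let $f=\sum_\lambda f_\lambda$ be a finite sum with $f_\lambda\in L^2_\lambda(M)$. If $\|f_\lambda\|_p\le w_\lambda\|f_\lambda\|_2$ with $w_\lambda>0$, then
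\[
\|f\|_p^2\le\Big\|\sum_\lambda w_\lambda^2\,e(\lambda\,\cdot)\Big\|_{L^{p/2}(\bT)}\|f\|_2^2.
\]
In particular, when $p=4$ we have $\|f\|_4^4\le\big(\sum_\lambda w_\lambda^4\big)\|f\|_2^4$.
\end{lemma}

\begin{proof}
Let $K=\sum w_\lambda^2e(\lambda\,\cdot)$, and define $T:\ell^2\to L^p(\bT)$ by $T\xi=\sum w_\lambda\xi_\lambda e(\lambda\,\cdot)$. The operator $TT^*$ is the convolution with $K$, so $\|T\|^2\le\|K\|_{p/2}$ by Young's inequality. On each fibre, this gives
\[
\|f(z,\cdot)\|_{L^p(\bT)}^2\le\|K\|_{p/2}\sum_\lambda w_\lambda^{-2}|f_\lambda(z,0)|^2.
\]
Take the norm in $L^{p/2}(Q)$ and use the triangle inequality.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:best} and~\ref{thm:asym}}\label{sec:L4}

\subsubsection{Separating the lowest level}
The eigenspace \eqref{eigenspace} is stable under conjugation, and $\|f\|_4^2\le\|\re f\|_4^2+\|\im f\|_4^2$. Thus the real and imaginary parts of an extremiser are extremisers or zero, and it suffices to treat real eigenfunctions. Let $f$ be one, with $\|f\|_2=1$, and write
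\[
f=\sqrt2\sum_{d=2\ell+1\,\mid\,N}\re u_d,\qquad u_d\in E_{N/d,\ell},\qquad\kappa_d:=\kappa(N/d,\ell).
\]
We put $u_d=0$ and $\kappa_d=0$ when $d$ is not an odd divisor of $N$. Set
\[
F=\sqrt2\re u_1,\qquad G=f-F,\qquad x=\|u_1\|_2^2,\qquad y=1-x=\sum_{d\ge3}\|u_d\|_2^2.
\]

The central frequencies of $F$ are $\pm N$, while those of $G$ lie in $[-N/3,N/3]$. Integration in $c$ therefore gives
\[
\int_MF^4=\frac32\|u_1\|_4^4,\quad\int_MF^3G=0,\quad\int_MF^2G^2=\sum_{d\ge3}\|u_1u_d\|_2^2,\quad\int_MFG^3=\frac12\re\int_M\bar u_1u_3^3.
\]
For the last equality, note that three frequencies of $G$ add up to $N$ only if each equals $N/3$. For any $\sigma>0$ we have $2|u_1||u_3|^3\le\sigma|u_1u_3|^2+\sigma^{-1}|u_3|^4$. Hence
\begin{equation}\label{expansion}
\|f\|_4^4\le\frac32\|u_1\|_4^4+6\sum_{d\ge3}\|u_1u_d\|_2^2+\sigma\|u_1u_3\|_2^2+\frac1\sigma\|u_3\|_4^4+\|G\|_4^4.
\end{equation}
We bound the mixed terms by the Cauchy--Schwarz inequality and $\|G\|_4^4$ by Lemma~\ref{lem:sum}. This yields
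\begin{equation}\label{quadratic}
\|f\|_4^4\le\frac32\kappa_1x^2+2R_\sigma xy+S_\sigma y^2,
\end{equation}
where
\[
R_\sigma:=\max\Big(\big(3+\tfrac\sigma2\big)\sqrt{\kappa_1\kappa_3},\ 3\max_{d\ge5}\sqrt{\kappa_1\kappa_d}\Big),\qquad
S_\sigma:=\frac{\kappa_3}\sigma+2\sum_{d\ge3}\kappa_d.
\]
We also record two consequences of Proposition~\ref{prop:key}\,(3):
\begin{equation}\label{kd}
\frac{\kappa_3}N\le\max\Big(\frac{2.5}N,\,0.147\Big),\qquad
\frac{\kappa_d}N\le\max\Big(\frac{1.68}{\sqrt N},\,0.066\Big)\quad(d\ge5).
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:asym}}
By Proposition~\ref{prop:key}\,(2), we have $\limsup_N\kappa_d/N\le\beta_\ell/(2d)$ for each fixed $d$. By Part (3), for any $D\ge1$,
\[
\sum_{d>D}\frac{\kappa_d}N\le1.68\,\frac{\tau(N)}{\sqrt N}+0.88\sum_{2\ell+1>D}\frac{\beta_\ell}{2\ell+1}.
\]
We let $N$ and then $D$ tend to infinity. Using \eqref{beta} for $S_1$ and \eqref{kd} for $R_1$, we obtain
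\[
\limsup_{N\to\infty}\frac{S_1}N\le\frac1{12}+\frac\pi2-1<0.66,\qquad
\limsup_{N\to\infty}\frac{R_1}N\le\frac7{2\sqrt{24}}<0.72.
\]
For large $N$, the inequality \eqref{quadratic} with $\sigma=1$ thus gives
\[
\|f\|_4^4\le\tfrac32\kappa_1x^2+0.72\,N(1-x^2).
\]
On the other hand, $\frac32\kappa_1=\frac34N(1+O(e^{-\pi N/8}))$ by Proposition~\ref{prop:key}\,(1), and this exceeds $0.72\,N$ for large $N$. Hence $\|f\|_4^4\le\frac32\kappa_1$, with strict inequality unless $x=1$. The value $\frac32\kappa_1$ is attained by $f=F$ when $u_1$ realises $\kappa(N,0)$. So $\|\Pi_{\mu_N}\|_{2\to4}^4=\frac32\kappa_1$, and the theorem follows since $N=\mu_N^2/2\pi$.\qed

\subsubsection{Proof of Theorem~\ref{thm:best}}
We must compare $\|\Pi_\mu\|_{2\to4}^4$ with $\frac32\vartheta\cdot\mu^2/2\pi$, where $\frac32\vartheta>1.77$. If $\mu=2\pi|\omega|$, then $\mu^2/2\pi\ge2\pi$, and \eqref{zyg} gives a strict inequality.

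Now let $\mu=\mu_N$. For $N=1$ we have $f=F$. When $\lambda=1$, the function $|V|$ is identically $1$, so \eqref{L4} gives $\|u_1\|_4^4=\vartheta$. Thus $\|\Pi_{\mu_1}\|_{2\to4}^4=\frac32\vartheta$. For $N\ge2$ we have
\begin{equation}\label{goal}
\|f\|_4^4\le1.77\,N.
\end{equation}
This is proved in Appendix~\ref{app:num}, by inserting explicit bounds in \eqref{expansion} and \eqref{quadratic}.\qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:allp}}\label{sec:upper}

\begin{lemma}\label{lem:arith}
Let $k\ge4$ be even and $\alpha=1-1/k$. For any set $\cD$ of positive divisors of $N$,
\[
\Big\|\sum_{d\in\cD}d^{-\alpha}e\Big(\frac Nd\,\cdot\Big)\Big\|_{L^k(\bT)}\lesssim P_N(k).
\]
\end{lemma}

\begin{proof}
The $k$-th power of the norm is the sum of $(d_1\cdots d_k)^{-\alpha}$ over the tuples in $\cD^k$ such that $\sum_{i\le k/2}1/d_i=\sum_{i>k/2}1/d_i$. For such a tuple, no prime divides $d_1\cdots d_k$ exactly once, since it would then occur in exactly one denominator. The sum is therefore at most
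\[
\prod_{q\mid N}\Big((1-q^{-\alpha})^{-k}-kq^{-\alpha}\Big).
\]

If $q\le k$, then $q^{-\alpha}\le q^{-1}(1+2k^{-1}\log q)\le q^{-1}+k^{-1}$. Since $\alpha\ge3/4$, it follows that
\[
-\log(1-q^{-\alpha})\le\log(1+q^{-1})+k^{-1}+O(q^{-3/2}).
\]
These primes contribute at most $(CP_N(k))^k$ to the product.

If $q>k$, then $kq^{-\alpha}\le k^{1/k}\le2$, and the factor is $1+O(k^2q^{-2\alpha})$ by Taylor's formula. As $k^2\sum_{q>k}q^{-2\alpha}\le2k^{1+2/k}\le4k$, these primes contribute at most $C^k$.
\end{proof}

Let $f$ belong to the eigenspace \eqref{eigenspace}. By Lemma~\ref{lem:sup} and the Cauchy--Schwarz inequality,
\[
\|f\|_\infty^2\lesssim N\sum_{d\mid N}\big(d^{-1}+N^{-1/4}\big)\|f\|_2^2\lesssim NP_N(\infty)\|f\|_2^2,
\]
which settles the case $p=\infty$.

Let $p<\infty$. Write $f=f^0+f^++f^-$, where $f^0$ collects the components with $d>N^{1/4}$, and $f^\pm$ collects the remaining components with central frequency of sign $\pm$. The same argument gives $\|f^0\|_\infty^2\lesssim\tau(N)N^{3/4}\|f^0\|_2^2\lesssim N\|f^0\|_2^2$. By \eqref{holder}, we get $\|f^0\|_p\lesssim N^{1/2-1/p}\|f\|_2$.

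Next, let $k$ be the least even integer with $k\ge\max(4,p/2)$. Then $k\le\max(4,p)$, so $P_N(k)\lesssim P_N(p)$. By Lemma~\ref{lem:sup} and \eqref{holder}, the components of $f^\pm$ satisfy the hypothesis of Lemma~\ref{lem:sum} for the exponent $2k$, with $w_{\pm N/d}^2=C(N/d)^{1-1/k}$. Lemma~\ref{lem:arith} then gives
\[
\|f^\pm\|_{2k}^2\lesssim P_N(k)\,N^{1-1/k}\|f^\pm\|_2^2.
\]
Since $p\le2k$, a last application of \eqref{holder} ends the proof.\qed

\subsection{Proof of the sharpness in Theorem~\ref{thm:allp}}
As $\|\Pi_{\mu_N}\|_{2\to p}\ge1$, we may assume that $N$ is large. Let $J$ be the product of the odd primes $q\le p$ dividing $N$, and put
\[
\cD=\{d:\ d\mid J,\ d\le N^{1/4}\},\qquad\Sigma=\sum_{d\in\cD}\frac1d.
\]
We have $\Sigma\ge1$ and $\Sigma\ge\frac23P_N(p)-\tau(N)N^{-1/4}$. Hence $\Sigma\gtrsim P_N(p)$. Lemma~\ref{lem:peak} applies with $\lambda=N/d$ for each $d\in\cD$, and the eigenfunction
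\[
f=\sum_{d=2\ell+1\in\cD}\frac Nd\,\psi_{N/d,\ell}
\]
satisfies $\|f\|_2^2\lesssim N\Sigma$ by orthogonality.

Consider the subset of $Q\times[0,1)$ defined by
\[
\pi|z|^2\le\frac1N,\qquad\operatorname{dist}\Big(s,\frac JN\bZ\Big)\le\frac1{6N}.
\]
It has measure $1/(3NJ)$. On this set, for every $d\in\cD$, we have $\re e(Ns/d)\ge1/2$ because $d\mid J$, and $\cL_\ell(\pi N|z|^2/d)\ge1/2$ by \eqref{lagbounds}. Thus $\re f\ge N\Sigma/5$ there, and
\[
\frac{\|f\|_p}{\|f\|_2}\gtrsim(N\Sigma)^{1/2}(3NJ)^{-1/p}\gtrsim P_N(p)^{1/2}N^{\frac12-\frac1p},
\]
since $J^{1/p}\le4$. The argument includes $p=\infty$.\qed

\subsection{Proof of Proposition~\ref{prop:window}}
The range of the projector is spanned by $O(N)$ characters of $\bT^2$ and by the levels $E_{\lambda,\ell}$ with $N\le|\lambda|d<N+H$. There are $O(HN^{1/4})$ such levels. Split a function in this range as $f'+f''$, where $f'$ contains the central frequencies $|\lambda|\le\max(H,N^{3/4})$.

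A frequency with $1\le|\lambda|\le H$ occurs in at most $2H/|\lambda|$ levels. Lemma~\ref{lem:sup} and the Cauchy--Schwarz inequality therefore give
\[
\|f'\|_\infty^2\lesssim\big(N+H^2+HN^{1/4}N^{3/4}\big)\|f'\|_2^2\lesssim NH\|f'\|_2^2,
\]
and \eqref{holder} yields the required bound for $f'$.

In $f''$, each frequency occurs in one level only, and $d\le2N^{1/4}\le2|\lambda|$. By \eqref{holder} we may assume $p\ge4$. Proposition~\ref{prop:key} and Lemma~\ref{lem:sup} show that a unit vector $u$ in such a level satisfies
\[
\|u\|_p^p\le\|u\|_4^4\,\|u\|_\infty^{p-4}\lesssim_p|\lambda|^{p/2-1}d^{-1/2}.
\]
We apply Lemma~\ref{lem:sum}, followed by the Hausdorff--Young inequality:
\[
\|f''\|_p^2\lesssim_p\Big(\sum_{N\le n<N+H}\ \sum_{d\mid n}n\,d^{-1-\frac1{p-2}}\Big)^{1-\frac2p}\|f''\|_2^2\lesssim_p(NH)^{1-\frac2p}\|f''\|_2^2.
\]

For the lower bound we may assume that $N$ is large. Take $f=\sum_{N\le n<N+H}\psi_{n,0}$, so that $\|f\|_2^2\lesssim H/N$. By Lemma~\ref{lem:peak}, we have $\re(e(-Ns)f)\gtrsim H$ when $\pi|z|^2\le1/N$ and $|s|\le1/(6H)$. This set has measure $1/(3NH)$ in $M$, which gives the claim.\qed

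\appendix

\section{Hermite and Laguerre functions}\label{app:lag}

\subsection{Identities}
We use the following classical formulas:
\begin{gather}
\cL_\ell\Big(\frac{x^2+y^2}2\Big)=\int_\bR e^{ix\xi}\,h_\ell\Big(\xi+\frac y2\Big)h_\ell\Big(\xi-\frac y2\Big)d\xi,\label{ambiguity}\\
\frac2{t+1}\sum_{n\ge0}\Big(\frac{t-1}{t+1}\Big)^n\cL_n(2v)=e^{-tv}\qquad(t>1),\label{generating}\\
\cL_\ell(v)^2=\sum_{k=0}^\ell\beta_k\beta_{\ell-k}\,\cL_{2k}(2v).\label{howell}
\end{gather}
The first is in \cite[Chapter~1]{Fo}. The second is the generating function \cite[(5.1.9)]{Sz}. The third is Howell's formula; see \cite[8.976]{GR}. We also need
\begin{equation}\label{beta}
\beta_\ell\le\sqrt{\frac{2}{\pi(d-\frac12)}},\qquad\sum_{\ell\ge0}\frac{\beta_\ell}{2\ell+1}=\arcsin1=\frac\pi2.
\end{equation}
The inequality holds because $\beta_\ell^2(\ell+\frac14)$ is increasing and tends to $1/\pi$ by Wallis' formula.

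\subsection{Estimates}
For $v\ge0$,
\begin{equation}\label{lagbounds}
|\cL_\ell(v)|\le\min\big(1,e^{4\ell-v/4}\big),\qquad\cL_\ell(v)\ge1-\frac{(2\ell+1)v}2.
\end{equation}
Indeed, $|L_\ell(v)|\le\sum_k(\ell v)^k/k!^2\le e^{2\sqrt{\ell v}}\le e^{4\ell+v/4}$. The other two bounds follow from \eqref{ambiguity} with $y=0$, since $\int\xi^2h_\ell^2=\ell+\frac12$.

Fix $n\ge1$, and let $\nu_\ell$ be the probability measure on $(0,\infty)$ proportional to $L_\ell^{n-1}(v)^2v^{n-1}e^{-v}dv$. For $n=1$, this is the measure used in Lemma~\ref{lem:sup}. For every fixed $v_0>0$,
\begin{equation}\label{mass}
\nu_\ell\big([0,2(2\ell+n)]\big)\ge\tfrac12,\qquad\nu_\ell\big([0,v_0]\big)\gtrsim_{n,v_0}(2\ell+n)^{-1/2}.
\end{equation}
The first bound is Markov's inequality, as the three-term recurrence shows that $\nu_\ell$ has mean $2\ell+n$. The second follows from Fej\'er's formula \cite[Theorem~8.22.1]{Sz}, by which the density of $\nu_\ell$ equals
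\[
\frac1{\pi\sqrt{\ell v}}\Big(\cos^2\big(2\sqrt{\ell v}-\tfrac{(2n-1)\pi}4\big)+o(1)\Big)\qquad(\ell\to\infty),
\]
uniformly on compact subsets of $(0,\infty)$.

\section{End of the proof of Theorem~\ref{thm:best}}\label{app:num}

We prove \eqref{goal} for $N\ge2$, with the notation of Section~\ref{sec:L4}. Let $j$ be the number of odd divisors $d\ge3$ of $N$. By Proposition~\ref{prop:key}\,(1),
\begin{equation}\label{k1}
\kappa_1/N\le0.92,\ 0.59,\ 0.516\qquad\text{for }N\ge2,\ N\ge5,\ N\ge9\text{ respectively}.
\end{equation}

\subsection{The case $j\le1$, $N\ne3$}
If $j=0$, then $\|f\|_4^4\le\frac32\kappa_1\le1.38N$.

If $j=1$, then $N\ge5$, and $G=\sqrt2\re u_d$ for a single $d$, so that $\|G\|_4^4=\frac32\|u_d\|_4^4$. We use \eqref{expansion} with $\sigma=1$, together with \eqref{kd} and \eqref{k1}. For $d\ge5$ we get
\[
\|f\|_4^4\le\max(\kappa_1,\kappa_d)\big(\tfrac32x^2+6xy+\tfrac32y^2\big)\le0.76N\cdot\tfrac94=1.71N.
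\]
For $d=3$ we have $N\ge6$, and
\[
\|f\|_4^4\le\max(\kappa_1,\kappa_3)\big(\tfrac32x^2+7xy+\tfrac52y^2\big)\le0.59N\cdot\tfrac{17}6<1.68N.
\]

\subsection{The case $j\ge2$}
Here $N\in\{9,15\}$ or $N\ge18$, and we use \eqref{quadratic} with $\sigma=3$. By \eqref{kd} and \eqref{k1}, we have $\frac32\kappa_1<N$ and
\[
R_3/N\le\max\big(4.5\sqrt{0.516\cdot0.278},\ 3\sqrt{0.516\cdot0.56}\big)<1.71.
\]
It remains to show that $S_3\le1.77N$. Proposition~\ref{prop:key}\,(3) gives
\[
S_3\le\tfrac73\cdot2.5+2\cdot5.04<15.92\quad(N=9),\qquad
S_3\le\tfrac73\cdot2.5+2(3.76+6.51)<26.4\quad(N=15),
\]
and both bounds suffice.

For $N\ge18$ we have $\kappa_3/3\le0.049N$, so it is enough to prove that $\Omega:=\frac2N\sum_{d\ge3}\kappa_d\le1.72$. Consider the two decreasing sequences
\[
s_i=\frac{3.36}{\sqrt{(2i-1)N}},\qquad t_i=\frac{1.76\,\beta_i}{2i+1},\qquad i\ge1.
\]
If $d=2\ell+1$ and $2i-1$ is the odd part of $N/d$, then $2\kappa_d/N\le\max(s_i,t_\ell)$ by Proposition~\ref{prop:key}\,(3). Distinct divisors have distinct $i$ and distinct $\ell$. Hence $\Omega$ is at most the sum of the $j$ largest terms of the two sequences taken together.

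The least odd integers with more than $4$, $6$, $12$ and $22$ divisors are $45$, $105$, $945$ and $3465$ respectively. Evaluating $s_i$ at the left end of each range, we find:
\[
\begin{array}{c|c|c|c}
\text{range of }N&j\le&\text{largest terms}&\Omega\le\\ \hline
18\le N<45&3&s_1,s_2,s_3&1.61\\
45\le N<105&5&s_1,\dots,s_4,\ t_1&1.50\\
105\le N<945&11&s_1,\dots,s_9,\ t_1,t_2&1.68
\end{array}
\]

Finally, let $N\ge945$. Then $j\le N/45$. Indeed, $j\le21$ if $N<3465$, and pairing the divisors of the odd part of $N$ shows that $j\le\sqrt N$ in all cases. Since $\sum_{i\le j}(2i-1)^{-1/2}\le\sqrt{2j}$, we conclude from \eqref{beta} that
\[
\Omega\le3.36\sqrt{2/45}+1.76\,(\pi/2-1)<1.72.
\]

\subsection{The case $N=3$}
Now $u_1\in E_{3,0}$ and $u_3\in E_{1,1}$. By \eqref{L4},
\[
\|u_3\|_4^4=y^2\sum_{m\in\bZ^2}(1-\pi|m|^2)^2e^{-\pi|m|^2}=(2.0034\ldots)\,y^2.
\]
Let $V$ be associated with a unit vector of $E_{3,0}$ of which $u_1$ is a multiple. By \eqref{fourier},
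\[
\|u_1\|_4^4=x^2\sum_m|V(m)|^2e^{-\pi|m|^2/3},\qquad
\|u_1u_3\|_2^2\le xy\sum_m|V(m)|\,\big|1-\pi|m|^2\big|\,e^{-2\pi|m|^2/3}.
\]
The sums of the two weights over a single class modulo $3\bZ^2$ are bounded as follows:
\[
\begin{array}{c|c|c|c}
\text{class}&(0,0)&(\pm1,0),\ (0,\pm1)&(\pm1,\pm1)\\ \hline
e^{-\pi|m|^2/3}&1.001&0.367&0.135\\
|1-\pi|m|^2|\,e^{-2\pi|m|^2/3}&1.001&0.267&0.082
\end{array}
\]
By \eqref{moyal}, the values of $|V|^2$ on the eight non-zero classes add up to $2$. Therefore
\begin{gather*}
\|u_1\|_4^4\le(1.001+2\cdot0.367)\,x^2\le1.74\,x^2,\\
\|u_1u_3\|_2^2\le\Big(1.001+\sqrt{8(0.267^2+0.082^2)}\Big)xy\le1.8\,xy.
\end{gather*}
Since $\|G\|_4^4=\frac32\|u_3\|_4^4$, the inequality \eqref{expansion} with $\sigma=4/3$ gives
\[
\|f\|_4^4\le2.61x^2+13.2xy+4.53y^2\le5.3(x+y)^2<3\cdot1.77.
\]
The middle inequality holds because $1.3^2<2.69\cdot0.77$. This completes the proof of \eqref{goal}.\qed

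\begin{remark}
We have just seen that $\kappa(1,1)>\kappa(3,0)$. The description of the extremisers in Theorem~\ref{thm:asym} is therefore false for $N=3$, and some lower bound on $N$ is necessary there.
\end{remark}

\section{Other Heisenberg nilmanifolds}\label{app:gen}

We prove Proposition~\ref{prop:general}; here the constants may depend on $M'$. The canonical sub-Laplacian is the sum of $n$ copies of $\cL$ sharing the variable $c$, and we put $s=c-a\cdot b/2$. After a dilation, the lattice meets the centre in $\bZ$. Then $M'$ is a circle bundle over a flat torus of dimension $2n$, and Lemma~\ref{lem:sum} holds with the same proof.

In $L^2_0(M')$, an eigenspace is spanned by $O(\mu^{2n})$ characters, so \eqref{holder} with $p_1=\infty$ gives the required bound for this component. For $\lambda\neq0$, the Stone--von Neumann theorem shows that $L^2_\lambda(M')$ is the sum of eigenspaces $E_{\lambda,\ell}$ with eigenvalues $2\pi N$, where now $N=|\lambda|d$ and $d=2\ell+n$.

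Let $u\in E_{\lambda,\ell}$, and argue as in Lemma~\ref{lem:sup} with spheres in place of circles. The spherical means of $U$ equal
\[
u(x_0)\binom{\ell+n-1}{\ell}^{-1}L^{n-1}_\ell(v)\,e^{-v/2},\qquad v=\pi|\lambda|r^2.
\]
Fix $r_0>0$ so that the ball of radius $r_0$ embeds in the base torus. Since $\int_0^\infty L^{n-1}_\ell(v)^2v^{n-1}e^{-v}dv=(n-1)!\binom{\ell+n-1}\ell$, integration over this ball gives
\[
|u(x_0)|^2\,\nu_\ell\big([0,\pi|\lambda|r_0^2]\big)\lesssim|\lambda|^nd^{\,n-1}\|u\|_2^2=N^nd^{-1}\|u\|_2^2.
\]
We apply the first bound in \eqref{mass} if $2d\le\pi|\lambda|r_0^2$, and the second otherwise. This yields
\[
\|u\|_\infty^2\lesssim N^n\big(d^{-1}+N^{-1/4}\big)\|u\|_2^2.
\]
Lemma~\ref{lem:arith} does not require the divisors to be odd. The argument of Section~\ref{sec:upper} therefore gives the bound $P_N(p)^{1/2}N^{n(1/2-1/p)}$, and $P_N(p)\lesssim\log p$.

For the optimality, periodise $e(\lambda s)e^{-\pi\lambda|z|^2/2}$ over the lattice modulo its centre, as in Lemma~\ref{lem:peak}. For large $\lambda$, this gives an eigenfunction with $\mu^2=2\pi n\lambda$ whose $L^p$ norms are $\asymp\lambda^{-n/p}$ for $2\le p<\infty$.\qed

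\begin{thebibliography}{99}

\bibitem{BF} H. Bahouri and V. Fischer, \emph{Restriction problems on the three-dimensional Heisenberg nilmanifold}, arXiv:2605.29781 (2026).

\bibitem{CC} V. Casarino and P. Ciatti, \emph{Transferring $L^p$ eigenfunction bounds from $S^{2n+1}$ to $h^n$}, Studia Math. \textbf{194} (2009), 23--42.

\bibitem{CE} H. Cohn and N. Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem{DS} C. Deninger and W. Singhof, \emph{The $e$-invariant and the spectrum of the Laplacian for compact nilmanifolds covered by Heisenberg groups}, Invent. Math. \textbf{78} (1984), 101--112.

\bibitem{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{GM} P. Germain and S. L. Rydin Myerson, \emph{Bounds for spectral projectors on tori}, Forum Math. Sigma \textbf{10} (2022), e24.

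\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{Ha} F. D. M. Haldane, \emph{Fractional quantization of the Hall effect: a hierarchy of incompressible quantum fluid states}, Phys. Rev. Lett. \textbf{51} (1983), 605--608.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{KR} H. Koch and F. Ricci, \emph{Spectral projections for the twisted Laplacian}, Studia Math. \textbf{180} (2007), 103--110.

\bibitem{LS} R. J. Lemke Oliver and K. Soundararajan, \emph{The distribution of consecutive prime biases and sums of sawtooth random variables}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 149--169.

\bibitem{Li} E. H. Lieb, \emph{Integral bounds for radar ambiguity functions and Wigner distributions}, J. Math. Phys. \textbf{31} (1990), 594--599.

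\bibitem{Mu} D. M\"uller, \emph{A restriction theorem for the Heisenberg group}, Ann. of Math. \textbf{131} (1990), 567--587.

\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Problems and theorems in analysis I}, Springer, 1972.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Z} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
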